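# A short proof of the representation formula for coisotropic Ekeland–Hofer capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Lu showed that the coisotropic Ekeland–Hofer capacities of a bounded convex domain and of its boundary both equal the least action of a generalized leafwise chord. We give a short proof, based on the squared distance to the domain, which produces the minimal chord along the way. It needs no dual action principle, no nonresonance condition, no Sard theorem and no smoothing of the boundary. The product formula follows from the same argument.

## 1. Introduction

### 1.1. Coisotropic capacities and leafwise chords

Lisi and Rieser [LR] attached capacities to pairs formed by a symplectic manifold and a coisotropic submanifold, and built one of Hofer–Zehnder type. Jin and Lu [JL1] then built one of Ekeland–Hofer type for the following linear model.

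Fix integers $n\ge1$ and $0\le k\le n$. Give $\mathbb R^{2n}$ the coordinates $(q,p)$ and the complex structure $J(q,p)=(p,-q)$. Let $V_0$ be spanned by the directions $q_{k+1},\dots,q_n$, and $V_1$ by the directions $q_1,\dots,q_k,p_1,\dots,p_k$. The subspace $\mathbb R^{n,k}=V_0\oplus V_1$ is coisotropic, its leaves are translates of $V_0$, and
$$JV_0\perp\mathbb R^{n,k}.\tag{1.1}$$
The capacity $c^{n,k}(B)$ is defined whenever $\overline B$ meets $\mathbb R^{n,k}$. We recall its definition in Section 3.

Let $D$ be a bounded convex domain. Its normal cone at $z\in\partial D$ is
$$N(z)=\{v\mid\langle v,z-u\rangle\ge0\ \text{ for all }u\in D\}.$$
A **generalized leafwise chord** (GLC) on $\partial D$ is a nonconstant absolutely continuous curve $y:[0,T]\to\partial D$ such that
$$-J\dot y\in N(y)\ \text{ a.e.},\qquad y(0),y(T)\in\mathbb R^{n,k},\qquad y(T)-y(0)\in V_0 .$$
Its action is $A(y)=\frac12\int_0^T\langle-J\dot y,y\rangle\,dt$. If $\partial D$ is $C^1$, a **leafwise chord** is an ordinary characteristic satisfying these boundary conditions.

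### 1.2. Main results

Our aim is a simpler proof of the representation formula.

**Theorem 1.1** ([JL1, Theorem 1.4]). *Let $D\subset\mathbb R^{2n}$ be a bounded convex domain that meets $\mathbb R^{n,k}$. Then $\partial D$ carries a GLC $x^*$ with*
$$A(x^*)=\min\{A(y)>0\mid y\text{ is a GLC on }\partial D\}=c^{n,k}(D)=c^{n,k}(\partial D).$$
*If $\partial D$ is $C^1$, in particular if it is $C^{1,1}$, the same holds with leafwise chords in place of GLCs.*

A small addition to the proof gives the product formula.

**Theorem 1.2** ([JL1, Theorem 1.5]). *Let $D_i\subset\mathbb R^{2n_i}$, $1\le i\le m$, be convex domains containing the origin. Let $n=\sum n_i$ and $0\le k\le n$. Define $k_i$ by $\mathbb R^{n,k}=\prod\mathbb R^{n_i,k_i}$, that is, $k_i=\min\{n_i,\max\{k-\sum_{j<i}n_j,0\}\}$. Then*
$$c^{n,k}(D_1\times\dots\times D_m)=\min_i c^{n_i,k_i}(D_i).$$
*If the $D_i$ are bounded, $c^{n,k}(\partial D_1\times\dots\times\partial D_m)$ has the same value.*

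For $k=n$ these results go back to Ekeland and Hofer [EH1, EH2] and Sikorav [Si]. Closed characteristics on nonsmooth convex boundaries were found by Clarke [Cl]; see also [Ku, AO].

The proof of Theorem 1.1 in [JL1] follows Sikorav. It imports the minimal chord from [JL2, Theorem 1.5], where it is obtained from Clarke's dual action principle. It then smooths the boundary, selects a nonresonant Hamiltonian by a Sard-type theorem on the set of actions, runs the gradient flow, and finally removes the smoothing. Gutt, Hutchings and Ramos [GHR, §6] give a short argument for $k=n$ and smooth $\partial D$. For the lower bound they quote the theorem of Ekeland and Hofer that the capacity is the action of some orbit.

We work instead with the Hamiltonian $F=\frac\mu2\operatorname{dist}(\cdot,D)^2$, plus a radially nonincreasing bump inside $D$. Its gradient is Lipschitz however singular $\partial D$ may be. If $D$ contains the ball of radius $r$ about the origin, then
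$$\langle\nabla F(z),z\rangle-2F(z)\ge r\,|\nabla F(z)|\qquad\text{outside }D.$$
This inequality gives the Palais–Smale condition for every $\mu$, resonant or not. It also bounds the speed of the resulting orbits independently of $\mu$, so they subconverge to a GLC of action at most $c^{n,k}(\partial D)$. Since every GLC has action at least $c^{n,k}(D)$, the limit is automatically minimal.

Several ingredients are borrowed.

- The function space comes from [LR]. The intersection property and the small starting sphere come from [EH1, Si]; see also [HZ, Chapter 3].
- The upper bound is a nonsmooth version of the arguments in [Si] and [GHR]. The latter also tests directly against an orbit.
- Compactness from the growth of $\langle\nabla F,z\rangle-2F$ is the nonquadraticity idea of Costa and Magalhães [CM].
- The squared distance is Moreau's regularization [Mo] of the indicator function of $\overline D$. The estimate for a gradient step is standard in optimization.
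- Limits of orbits on nearby hypersurfaces are a familiar way to reach nonsmooth ones; see [Ma] for a recent treatment.

What we add is the use of this Hamiltonian to obtain existence, minimality and the lower bound in one argument. From [JL1] and [JL2] we use only definitions. Beyond elementary analysis, the only outside tool is the Leray–Schauder degree. The other theorems of [JL1] are not treated here.

**Plan of the paper.** Section 2 sets up the action functional. Section 3 recalls the capacity and proves a critical point theorem. Sections 4 and 5 prove Theorems 1.1 and 1.2.

## 2. Variational preparations

From now on, curves are defined on $[0,1]$ and integrals are taken over $[0,1]$. Consider the curves
$$e^{m\pi tJ}u\quad(u\in V_0),\qquad e^{2m\pi tJ}u\quad(u\in V_1),$$
where $m\in\mathbb Z$ and $u$ is a standard basis vector. They are orthonormal in $L^2=L^2([0,1],\mathbb R^{2n})$. They are also complete. Indeed, on $V_1$ they form the usual Fourier basis, and for $u\in V_0$ their span contains all $\cos(m\pi t)u$ and $\sin(m\pi t)Ju$.

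Enumerate these curves as $(e_\nu)$. Then
$$|e_\nu(t)|=1,\qquad -J\dot e_\nu=\lambda_\nu e_\nu,\qquad\lambda_\nu\in\pi\mathbb Z,\qquad|\lambda_\nu|\to\infty .$$
The Hilbert space $E=H^{1/2}_{n,k}$ consists of all $x=\sum\hat x_\nu e_\nu$ for which
$$\|x\|^2=\sum_{\lambda_\nu=0}\hat x_\nu^2+\sum_\nu|\lambda_\nu|\,\hat x_\nu^2<\infty .$$
We write $(\cdot,\cdot)$ for its inner product and note that $\|x\|_{L^2}\le\|x\|$. The sign of $\lambda_\nu$ splits $E$ as $E^+\oplus E^0\oplus E^-$, with $E^0=\mathbb R^{n,k}$. We write $x=x^++x^0+x^-$ accordingly. For a continuous $H:\mathbb R^{2n}\to[0,\infty)$ of at most quadratic growth, set
$$\mathfrak a(x)=\tfrac12\big(\|x^+\|^2-\|x^-\|^2\big),\qquad\Phi_H(x)=\mathfrak a(x)-\int H(x).$$

**Lemma 2.1.** *For each $\eta>0$ there is $C_\eta$ such that every $x\in E$ splits as $x'+x''$ with*
$$\|x'\|_{L^\infty}\le C_\eta\|x\|_{L^1},\qquad\|x''\|_{L^2}\le\eta\|x\|.$$
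*The inclusion $\jmath:E\to L^2$ is compact.*

*Proof.* Let $x'$ be the finite sum of the terms with $|\lambda_\nu|\le\eta^{-2}$, and use $|\hat x_\nu|\le\|x\|_{L^1}$. The second estimate exhibits $\jmath$ as a norm limit of operators of finite rank. ∎

Let $W$ be the closed subspace of $W^{1,2}([0,1],\mathbb R^{2n})$ defined by $y(0),y(1)\in\mathbb R^{n,k}$ and $y(1)-y(0)\in V_0$. It contains every $e_\nu$.

**Lemma 2.2.** *We have $W\subset E$, and*
$$\int\langle-J\dot y,x\rangle=(y^+-y^-,x)\qquad(y\in W,\ x\in E).$$
*In particular $A(y)=\mathfrak a(y)$, and $\int\langle-J\dot y,w\rangle=0$ for every constant $w\in\mathbb R^{n,k}$.*

*Proof.* For $y,w\in W$, (1.1) gives
$$\langle Jy,w\rangle\big|_0^1=\langle J(y(1)-y(0)),w(1)\rangle+\langle Jy(0),w(1)-w(0)\rangle=0 .$$
Integrating by parts against $e_\nu$, we find that $-J\dot y$ has coefficients $\lambda_\nu\hat y_\nu$. Now apply Parseval's identity. ∎

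**Lemma 2.3.** *Let $F\ge0$ be a $C^1$ function with $L$-Lipschitz gradient. Then*
$$\nabla\Phi_F(x)=x^+-x^--\jmath^*\nabla F(x).\tag{2.1}$$
*This map is $(L+1)$-Lipschitz, and its last term sends bounded sets into compact sets. Moreover,*
$$2\Phi_F(x)-(\nabla\Phi_F(x),x)=\int\big(\langle\nabla F(x),x\rangle-2F(x)\big).\tag{2.2}$$
*Every critical point of $\Phi_F$ lies in $W$ and solves $-J\dot x=\nabla F(x)$.*

*Proof.* Formula (2.1) follows from $|F(z+w)-F(z)-\langle\nabla F(z),w\rangle|\le\frac L2|w|^2$, and it implies (2.2). The operator $\jmath^*$ is compact and has norm at most $1$, which gives the two properties of (2.1).

At a critical point, pairing (2.1) with $e_\nu$ shows that the numbers $\lambda_\nu\hat x_\nu$ are the coefficients of $\nabla F(x)\in L^2$. Hence $\sum\hat x_\nu e_\nu$ converges in $W$ and can be differentiated term by term. ∎

## 3. The capacity and a critical point theorem

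The following definitions are those of [JL1, §3]. Let $B^+$ and $S^+$ be the closed unit ball and the unit sphere of $E^+$.

**Definition 3.1.** A map $\gamma:E\to E$ is an *admissible deformation* if there is a homotopy $(\gamma_u)_{0\le u\le1}$ from the identity to $\gamma$ such that:

1. $x^+\ne0$ implies $\gamma_u(x)^+\ne0$;
2. $\gamma_u(x)=a(x,u)x^++b(x,u)x^0+c(x,u)x^-+K(x,u)$, where $(a,b,c,K):E\times[0,1]\to(0,\infty)^3\times E$ is continuous and sends bounded sets into compact sets.

These maps form a set $\Gamma$. It is closed under composition, as one sees by substituting one formula (2) into another. Put
$$c^{n,k}(H)=\sup_{\gamma\in\Gamma}\ \inf_{\gamma(S^+)}\Phi_H .$$
This number does not increase when $H$ increases.

For a bounded set $B$ whose closure meets $\mathbb R^{n,k}$, let $\mathscr F(B)$ consist of the continuous $H\ge0$ that vanish near $\overline B$ and have the form $a|z|^2+\langle z,z_0\rangle+b$ outside a compact set. Here $z_0\in\mathbb R^{n,k}$, and $a>\pi/2$ if $k<n$, while $a>\pi$ if $k=n$. Then
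$$c^{n,k}(B)=\inf_{H\in\mathscr F(B)}c^{n,k}(H).$$
For unbounded $B$ one takes the supremum over bounded subsets.

The capacity is monotone under inclusion and depends only on $\overline B$. It is invariant under translation by $w\in\mathbb R^{n,k}$. Indeed, $\Gamma+w=\Gamma$ and $\Phi_{H(\cdot+w)}=\Phi_H(\cdot+w)$, and $H\mapsto H(\cdot+w)$ maps $\mathscr F(B)$ onto $\mathscr F(B-w)$.

We use the Leray–Schauder degree $\deg(f,B^+,p)$, defined for compact perturbations $f$ of the identity and $p\notin f(S^+)$ [De, §8]. It equals $1$ for $f=\mathrm{id}$ and $p=0$, and it vanishes if $p\notin f(B^+)$. It is constant under compact homotopies of $f$ and continuous motions of $p$ that keep $p\notin f(S^+)$.

**Proposition 3.2.** *For $\gamma\in\Gamma$ and $e\in E^+\setminus\{0\}$ there are $x\in\gamma(S^+)$ and $s>0$ with $x^+=se$.*

*Proof.* On $B^+$ consider the compact homotopy
$$f_u(x)=\frac{\gamma_u(x)^+}{a(x,u)}=x+\frac{K(x,u)^+}{a(x,u)}.$$
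By (1) it has no zero on $S^+$. Since $f_0(x)$ is a positive multiple of $x$, neither does the linear homotopy from $f_0$ to the identity. Thus $\deg(f_1,B^+,0)=1$. The set $f_1(B^+)$ is bounded, so $\deg(f_1,B^+,se)=0$ for large $s$. Hence $se\in f_1(S^+)$ for some $s>0$. ∎

**Theorem 3.3.** *Let $F\ge0$ be a $C^1$ function with Lipschitz gradient. Suppose that*

- **(F1)** *$F$ vanishes near some point $z_0\in\mathbb R^{n,k}$;*
- **(F2)** *$\langle\nabla F(z),z\rangle-2F(z)\ge\kappa|z|-C$ for some constants $\kappa>0$ and $C$.*

*If $\sigma=c^{n,k}(F)$ is finite, then $\Phi_F$ has a critical point $x$ with $0<\Phi_F(x)\le\sigma$.*

*Proof.* Write $\Phi=\Phi_F$, and let $L\ge1$ be a Lipschitz constant of $\nabla F$. Put $h=1/(L+1)$. We use Lemma 2.1 with $\eta=h/2$.

**Step 1.** *A sphere on which $\Phi$ is positive.* If $\|x\|$ is small, then $F$ and $\nabla F$ vanish at $z_0+x'(t)$ for all $t$. Therefore
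$$\int F(z_0+x)\le\tfrac L2\|x''\|_{L^2}^2\le\tfrac14\|x\|^2 .$$
So there is $\varepsilon>0$ such that
$$\Phi(z_0+x)\ge\tfrac14\|x\|^2\qquad(x\in\varepsilon B^+).\tag{3.1}$$
The map $\gamma(x)=z_0+\varepsilon x$ is admissible via the linear homotopy, and $\Phi\ge\alpha:=\varepsilon^2/4$ on $\gamma(S^+)$.

**Step 2.** *Gradient steps.* Since $\nabla\Phi$ is $h^{-1}$-Lipschitz,
$$\Phi(x+\tau\nabla\Phi(x))\ge\Phi(x)+\tfrac\tau2\|\nabla\Phi(x)\|^2\qquad(0\le\tau\le h).\tag{3.2}$$
Define
$$\tau(x)=h\min\{1,\max\{0,\Phi(x)/\alpha\}\},\qquad T_u(x)=x+u\,\tau(x)\nabla\Phi(x).$$
This homotopy satisfies (2), by Lemma 2.3 and $h\le\frac12$. It also satisfies (1). If $\Phi(x)\le0$, then $T_u(x)=x$. If $\Phi(x)>0$, then $\Phi(T_u(x))>0$ by (3.2), which forces $T_u(x)^+\neq0$. Hence $T=T_1$ is admissible, and so is $T^N\circ\gamma$ for every $N\ge1$.

By the definition of $\sigma$, some $w\in\gamma(S^+)$ has $\Phi(T^Nw)\le\sigma+1/N$. Along $w,Tw,\dots,T^Nw$ we have $\Phi\ge\alpha$ and $\tau=h$. Summing (3.2) over the $N$ steps, we find among these points one, $x_N$, with
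$$\alpha\le\Phi(x_N)\le\sigma+\frac1N,\qquad\|\nabla\Phi(x_N)\|^2\le\frac{2(\sigma+1)}{hN}.$$

**Step 3.** *Convergence.* By (2.2) and (F2),
$$\|x_N\|_{L^1}\le O(1)+o(1)\|x_N\|.$$
Now use $\|x\|\le\|x^+-x^-\|+\|x\|_{L^2}$, then (2.1), then Lemma 2.1:
$$\|x_N\|\le O(1)+(L+1)\|x_N\|_{L^2}\le O(1)+\big(\tfrac12+o(1)\big)\|x_N\| .$$
So $(x_N)$ is bounded. Along a subsequence, $x_N^0$ and $\jmath^*\nabla F(x_N)$ converge. By (2.1), so does $x_N^+-x_N^-$, and hence $x_N$. The limit is a critical point with value in $[\alpha,\sigma]$. ∎

## 4. Proof of Theorem 1.1

Since $N(z)$ is a cone, reparametrizing a GLC with constant speed on $[0,1]$ gives a GLC in $W$ with the same action. By Lemma 2.2, translations by $\mathbb R^{n,k}$ preserve actions, as they preserve the capacity. So we may assume that $D$ contains the closed ball of some radius $r>0$ about the origin.

Let $P$ be the nearest-point projection onto $\overline D$, and put
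$$\xi(z)=z-Pz,\qquad d(z)=|\xi(z)|=\operatorname{dist}(z,D).$$
Recall that $\xi$ is Lipschitz, that $\xi=\nabla(\frac12d^2)$, and that $\langle\xi(z),Pz-u\rangle\ge0$ for $u\in D$. Thus
$$\langle\xi(z),z-u\rangle\ge d(z)^2\qquad(u\in D).\tag{4.1}$$
Taking $u=r\xi/|\xi|$ where $\xi\neq0$, we obtain
$$\langle\xi(z),z\rangle-d(z)^2\ge r\,d(z).\tag{4.2}$$

Call $G\ge0$ a *bump* if it is $C^1$, has Lipschitz gradient and compact support in $D$, and satisfies $\langle\nabla G(z),z\rangle\le0$ everywhere.

**Lemma 4.1.** *For every $H\in\mathscr F(\partial D)$ there is a bump $G$ such that $F=G+\frac\mu2d^2\ge H$ for all large $\mu$. Each such $F$ satisfies* (F1) *and* (F2).

*Proof.* Choose $\theta\in(0,1)$ with $H=0$ on $\overline D\setminus\theta D$, and set $G(z)=\chi(d(z/\theta)^2)$. Here $\chi\ge0$ is smooth and nonincreasing on $[0,\infty)$, with $\chi(0)=\max_{\overline D}H$ and with support so small that $\operatorname{supp}G\subset D$. By (4.2), $G$ is a bump. Clearly $G\ge H$ on $\overline D$. Outside $\overline D$ the quotient $H/d^2$ is bounded, because $H$ vanishes near $\partial D$ and grows quadratically. So $F\ge H$ for large $\mu$.

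The function $F$ vanishes on the open set $D\setminus\operatorname{supp}G$. This set meets every ray from the origin, which gives (F1). By (4.2), $\langle\nabla F,z\rangle-2F\ge\mu r\,d-\mathrm{const}$, which gives (F2). ∎

**Lemma 4.2.** *Let $F_j=G_j+\frac{\mu_j}2d^2$, where the $G_j$ are bumps and $\mu_j\to\infty$. Let $x_j$ be critical points of $\Phi_{F_j}$ with positive values $\sigma_j$, and suppose that $\limsup\sigma_j\le\sigma<\infty$. Then $\partial D$ carries a GLC $x^*$ with $0<A(x^*)\le\sigma$.*

*Proof.* Since $\xi$ and $\nabla G_j$ have disjoint supports, Lemma 2.3 gives
$$\tfrac{d}{dt}\tfrac12d(x_j)^2=\langle\xi(x_j),J\nabla G_j(x_j)+\mu_jJ\xi(x_j)\rangle=0 .$$
So $d(x_j)$ is constant. It is not zero, for otherwise (2.2) would give
$$2\sigma_j=\int\big(\langle\nabla G_j(x_j),x_j\rangle-2G_j(x_j)\big)\le0 .$$
Therefore $x_j$ stays outside $\overline D$, solves $-J\dot x_j=\mu_j\xi(x_j)$, and has constant speed $v_j=\mu_jd(x_j)>0$.

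By (2.2), (4.2) and Lemma 2.2,
$$r\,v_j\le2\sigma_j\le2A(x_j)=\int\langle-J\dot x_j,x_j-x_j(0)\rangle\le\tfrac12v_j^2 .$$
Hence the $v_j$ are bounded, $v_j\ge2r$, and $\sigma_j\ge r^2$. It follows that
$$d(x_j)=\frac{v_j}{\mu_j}\to0,\qquad A(x_j)-\sigma_j=\frac{v_j^2}{2\mu_j}\to0 .$$

Pass to a subsequence such that $x_j\to x^*$ uniformly and $\dot x_j\rightharpoonup\dot x^*$ in $L^2$. Then $x^*$ belongs to $W$ and takes values in $\partial D$. Also $A(x^*)=\lim A(x_j)\in[r^2,\sigma]$, so $x^*$ is nonconstant.

For $u\in D$, the functions $\langle-J\dot x_j,x_j-u\rangle$ are nonnegative by (4.1). So their weak limit $\langle-J\dot x^*,x^*-u\rangle$ is nonnegative almost everywhere. Letting $u$ run through a countable dense subset of $D$ gives $-J\dot x^*\in N(x^*)$ almost everywhere. ∎

We now prove the theorem in three steps.

**Step 1.** *If $c^{n,k}(\partial D)<\infty$, there is a GLC $x^*$ with $0<A(x^*)\le c^{n,k}(\partial D)$.*

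Choose $H_j\in\mathscr F(\partial D)$ with $c^{n,k}(H_j)<c^{n,k}(\partial D)+1/j$. Take $F_j\ge H_j$ from Lemma 4.1, with $\mu_j\ge j$. Theorem 3.3 gives critical points of $\Phi_{F_j}$ with values in $(0,c^{n,k}(H_j)]$. Now apply Lemma 4.2.

**Step 2.** *Every GLC $y$ on $\partial D$ satisfies $c^{n,k}(D)\le A(y)$.*

Let $y$ have constant speed $\ell>0$, and write $A=A(y)$. The condition $-J\dot y\in N(y)$ gives $\langle-J\dot y,y\rangle\ge r\ell$. So $A>0$, and $y^+\ne0$ by Lemma 2.2. The same condition gives, for almost every $t$ and all $z$,
$$\langle-J\dot y,z\rangle=\langle-J\dot y,Pz\rangle+\langle-J\dot y,\xi(z)\rangle\le\langle-J\dot y,y\rangle+\ell\,d(z).\tag{4.3}$$

Given $\varepsilon>0$, put
$$f=\frac{(2A+\ell d)^2}{4A}-A-\varepsilon .$$
This function equals $-\varepsilon$ on $\overline D$ and tends to $+\infty$ quadratically. Hence, for large $M$, the function
$$H(z)=M(1+|z|^2)\min\{1,\max\{0,f(z)\}\}$$
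belongs to $\mathscr F(D)$ and satisfies $H\ge f$.

Let $\gamma\in\Gamma$. By Proposition 3.2, some $x\in\gamma(S^+)$ has $x^+=sy^+$ with $s>0$. Then $\mathfrak a(x-sy)\le0$. Expanding this by Lemma 2.2 and using (4.3), we get
$$\mathfrak a(x)\le s\int\langle-J\dot y,x\rangle-s^2A\le\int\Big(s\big(2A+\ell d(x)\big)-s^2A\Big)\le\int\frac{(2A+\ell d(x))^2}{4A}.$$
Therefore $\Phi_H(x)\le A+\varepsilon$. Since $\gamma$ was arbitrary, $c^{n,k}(D)\le c^{n,k}(H)\le A+\varepsilon$. Let $\varepsilon\to0$.

**Step 3.** *Conclusion.*

A ball of radius $R$ about the origin has on its boundary the GLC $Re^{2\pi tJ}u$, for any unit vector $u\in\mathbb R^{n,k}$. By Step 2 the ball has finite capacity, so $c^{n,k}(\partial D)<\infty$ by monotonicity. Steps 1 and 2 now give
$$0<A(x^*)\le c^{n,k}(\partial D)\le c^{n,k}(D)\le A(y)\qquad\text{for every GLC }y.$$
Taking $y=x^*$ proves the first assertion.

Finally, let $\partial D$ be $C^1$, with outer unit normal $\mathbf n$. A GLC of constant speed $\ell$ solves $\dot y=\ell J\mathbf n(y)$ almost everywhere, so it is $C^1$ and is a leafwise chord. Conversely, $\langle\mathbf n(z),z\rangle>0$ on $\partial D$, so a leafwise chord of positive action runs in the direction $J\mathbf n$ and is a GLC. This proves the second assertion. ∎

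## 5. Proof of Theorem 1.2

Replacing $D_i$ by its intersection with a large ball and letting the radius tend to infinity, we may assume that all $D_i$ are bounded. Put $S=\prod\partial D_i$. A GLC on $\partial D_i$, with the other components set to zero, is a GLC on $\partial(\prod D_i)$ with the same action. So Theorem 1.1 gives
$$c^{n,k}(S)\le c^{n,k}\Big(\prod D_i\Big)\le\min_ic^{n_i,k_i}(D_i).$$
It remains to find, on some $\partial D_i$, a GLC of action at most $c^{n,k}(S)$.

The space $E$ is the orthogonal sum of the corresponding spaces for the factors. We write $x^{(i)}$ for the components of $x$.

**Lemma 5.1.** *Let $F(z)=\sum F_i(z^{(i)})$, where each $F_i\ge0$ has Lipschitz gradient and satisfies* (F1) *and* (F2). *If $c^{n,k}(F)<\infty$, then some $\Phi_{F_i}$ has a critical value in $(0,c^{n,k}(F)]$.*

*Proof.* The function $F$ satisfies (F1) and (F2). Run the proof of Theorem 3.3 with $\varepsilon$ so small that (3.1) holds for each $F_i$. Then $\Phi_{F_i}(x^{(i)})\ge0$ for all $i$ and all $x\in\gamma(S^+)$.

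The map $T$ moves $x^{(i)}$ by $\tau\nabla\Phi_{F_i}(x^{(i)})$ with $0\le\tau\le h$. By (3.2) for $F_i$, it preserves these inequalities, so they hold at the critical point obtained. The components of that point are critical for the $\Phi_{F_i}$, and their values are nonnegative with sum in $(0,c^{n,k}(F)]$. ∎

Let $H\in\mathscr F(S)$. It vanishes on a product of bounded open neighborhoods $U_i$ of the $\partial D_i$. Choose continuous functions $\chi_i\ge0$ that vanish near $\partial D_i$ and equal $1$ outside $U_i$. Put
$$H_i(z^{(i)})=M\chi_i(z^{(i)})\big(1+|z^{(i)}|^2\big).$$
Wherever $H(z)>0$, some $z^{(i)}$ lies outside $U_i$, and so
$$\sum_i H_i(z^{(i)})\ge M\Big(1+\sum_{z^{(i)}\notin U_i}|z^{(i)}|^2\Big).$$
The $U_i$ are bounded. Hence for large $M$ we have $\sum H_i\ge H$ and $H_i\in\mathscr F(\partial D_i)$.

Lemma 4.1 provides $F_i\ge H_i$ with $\mu$ as large as we wish. By Lemma 5.1, some $\Phi_{F_i}$ has a critical value in $(0,c^{n,k}(H)]$. Do this for a sequence of functions $H$ with $c^{n,k}(H)\to c^{n,k}(S)$ and with $\mu\to\infty$, and pass to a subsequence on which $i$ is constant. Lemma 4.2 gives a GLC on $\partial D_i$ of action at most $c^{n,k}(S)$. By Theorem 1.1, $c^{n_i,k_i}(D_i)\le c^{n,k}(S)$. ∎

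## References

[AO] S. Artstein-Avidan, Y. Ostrover, *Bounds for Minkowski billiard trajectories in convex bodies*, Int. Math. Res. Not. (2014), 165–193.

[Cl] F. H. Clarke, *Periodic solutions to Hamiltonian inclusions*, J. Differential Equations 40 (1981), 1–6.

[CM] D. G. Costa, C. A. Magalhães, *Variational elliptic problems which are nonquadratic at infinity*, Nonlinear Anal. 23 (1994), 1401–1412.

[De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[EH1] I. Ekeland, H. Hofer, *Symplectic topology and Hamiltonian dynamics*, Math. Z. 200 (1989), 355–378.

[EH2] I. Ekeland, H. Hofer, *Symplectic topology and Hamiltonian dynamics II*, Math. Z. 203 (1990), 553–567.

[GHR] J. Gutt, M. Hutchings, V. G. B. Ramos, *Examples around the strong Viterbo conjecture*, arXiv:2003.10854.

[HZ] H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.

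[JL1] R. Jin, G. Lu, *Coisotropic Ekeland–Hofer capacities*, arXiv:1910.14474.

[JL2] R. Jin, G. Lu, *Coisotropic Hofer–Zehnder capacities of convex domains and related results*, arXiv:1909.08967.

[Ku] A. F. Künzle, *Singular Hamiltonian systems and symplectic capacities*, Banach Center Publ. 33 (1996), 171–187.

[LR] S. Lisi, A. Rieser, *Coisotropic Hofer–Zehnder capacities and non-squeezing for relative embeddings*, J. Symplectic Geom. 18 (2020), 819–865.

[Ma] S. Matijević, *Contact dynamics on Lipschitz hypersurfaces*, arXiv:2612.12231.

[Mo] J.-J. Moreau, *Proximité et dualité dans un espace hilbertien*, Bull. Soc. Math. France 93 (1965), 273–299.

[Si] J.-C. Sikorav, *Systèmes hamiltoniens et topologie symplectique*, Dipartimento di Matematica dell'Università di Pisa, 1990.
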